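# A short proof of the stability of Cramér's theorem in entropy and Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov, Chistyakov and Götze proved sharp stability estimates for Cramér's characterization of the normal law, for summands regularized by Gaussian noise. We give a short elementary proof of one inequality that contains both their entropy estimate and their Fisher information estimate, and removes the small prefactors from both. We also give a short proof of their sharpness theorem.

## 1. Results

Let $\gamma$ be the standard Gaussian measure and $\varphi$ its density. The letter $Z$ denotes a standard normal variable independent of the other variables present. We write $X_\sigma=X+\sigma Z$ and $Y_\sigma=Y+\sigma Z'$, with independent noises.

Let $U$ have finite variance and density $p$. Then $D(U)$ is the relative entropy of $U$ with respect to the normal law with the same mean and variance. With the score $\rho=p'/p$, put
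$$I(U)=\mathbb E\rho(U)^2,\qquad J(U)=\operatorname{Var}(U)\,I(U)-1 .$$
Both $D$ and $J$ are nonnegative and affine invariant. The letters $c,C$ denote positive absolute constants that may change from line to line, and $e^{-c/0}=0$.

### Previous results

Cramér's theorem says that independent summands of a normal variable are normal. Sapogov proved a quantitative version for the Kolmogorov distance (see [6]). Without regularization there is no stability in entropy [1]. A first entropic bound for regularized summands was obtained in [2]. The best known result is the following.

**Theorem (Bobkov–Chistyakov–Götze [3, Theorems 1.1 and 1.2]).** *Let $X,Y$ be independent with $\operatorname{Var}(X+Y)=1$, and let $0<\sigma\le1$. Then*
$$D(X_\sigma+Y_\sigma)\ge e^{c\sigma^{-6}\log\sigma}\Big(e^{-c\sigma^{-6}/D(X_\sigma)}+e^{-c\sigma^{-6}/D(Y_\sigma)}\Big),\tag{1}$$
$$J(X_\sigma+Y_\sigma)\ge e^{c\sigma^{-6}(\log\sigma)^3}\Big(e^{-c\sigma^{-6}/J(X_\sigma)}+e^{-c\sigma^{-6}/J(Y_\sigma)}\Big).\tag{2}$$

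The only earlier proof I know is the original one, which occupies Sections 2–10 of [3].

### What is new

The main contribution is the proof. It gives the following somewhat stronger statements.

**Theorem 1.** *There are absolute constants $C,C_0$ with the following property. Let $X,Y$ be independent with $\operatorname{Var}(X+Y)=1$ and $D(X+Y)\le e^{-N^2}$, where $N>0$. Let $0<\sigma\le1$ and $s=\sqrt{\operatorname{Var}(X_\sigma)}$. Then*

*(a) $J(X_\sigma)\le C/(\sigma^6N^2)$;*

*(b) $J(X_\sigma)\le C/(s^6N^2)$ whenever $s\sigma^2N\ge C_0$.*

**Corollary 2.** *Let $X,Y$ be independent with $\operatorname{Var}(X+Y)=1$, and let $0<\sigma\le1$. Then*
$$D(X_\sigma+Y_\sigma)\ \ge\ e^{-c\sigma^{-6}/J(X_\sigma)}+e^{-c\sigma^{-6}/J(Y_\sigma)}.\tag{3}$$

Since $D\le J$ and the prefactors in (1) and (2) are at most $1$, **inequality (3) implies both (1) and (2)**. Part (b) also gives the variance-dependent refinements stated at the ends of Sections 9 and 10 of [3].

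### Comparison with the original proof

We begin, as [3] does, with Sapogov's classical argument: truncate the summands and show that their Laplace transforms have no zeros in a large disc (Lemma 3). The remaining steps are different.

* Sections 6–10 of [3] solve a saddle-point equation by Rouché's theorem and series inversion. They then expand the density and its second derivative, and track the cancellation of first-order terms, separately for $D$ and $J$. All of this is replaced by Lemma 4. We write $J$ as the integral of a square, so a crude first-order bound suffices. That bound is needed only on a short interval, where one explicit Fourier formula provides it.
* Sections 3–4 of [3] undo the truncation by comparing densities, their derivatives and their logarithms. We use only the convexity of Fisher information.

### Standard facts

The proofs of Theorem 1 and Corollary 2 use the following textbook facts (see [4] for the first three). No result of [1–3] is used.

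**(F1) Pinsker's inequality.** The $L^1$ distance between the density of $U$ and the normal density with the same mean and variance is at most $\sqrt{2D(U)}$.

**(F2) The Stam–Gross logarithmic Sobolev inequality.** $2D(U)\le J(U)$.

**(F3) Properties of the score.** The functional $I$ is convex in the density. If $U=V+aZ$ with $a>0$, then differentiating the density gives $\rho(U)=-\mathbb E[Z\mid U]/a$. Hence
$$I(U)\le a^{-2},\qquad \mathbb E\rho(U)^4\le 3a^{-4}.$$
If $U$ is also centered, then $\mathbb E\,U\rho(U)=-1$ gives
$$J(U)=\operatorname{Var}(U)\,\min_{\lambda\in\mathbb R}\mathbb E(\rho(U)+\lambda U)^2,$$
with the minimum at $\lambda=1/\operatorname{Var}(U)$.

**(F4) The Borel–Carathéodory inequality.** If $g(z)=\sum_{k\ge1}g_kz^k$ is holomorphic near the disc $|z|\le T$ and $\operatorname{Re}g\le A$ on that disc, then $|g_k|\le 2A/T^k$.

## 2. Two lemmas

**Lemma 3 (truncation).** *Let $X,Y$ be independent and centered, with $\operatorname{Var}(X+Y)=1$ and $D(X+Y)\le e^{-N^2}$, where $N$ exceeds a sufficiently large absolute constant. Put $\eta=e^{-N^2/2}$. Then*
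$$\mathbb E\,(1+X^2)\mathbf 1_{\{|X|>2N\}}\le C\eta.\tag{4}$$
*Let $X'$ have the law of $X$ conditioned on $|X|\le 2N$, with mean $m$ and variance $v$. Then for complex $|z|\le N/20$,*
$$\mathbb Ee^{zX'}=e^{mz+vz^2/2+h(z)},\qquad |h(z)|\le 800\,|z|^3/N.\tag{5}$$

*Proof.* Let $S=X+Y$ and $\psi(x)=(|x|-N)_+^2$. We use Young's inequality
$$uw\le(u\log u-u+1)+(e^w-1)\qquad(u\ge0,\ w\in\mathbb R).$$
Take $u$ to be the density of $S$ relative to $\gamma$, take $w=\psi/4$, and integrate against $\gamma$. Since $\varphi(N+t)\le\eta\,\varphi(t)$ for $t\ge0$,
$$\tfrac14\mathbb E\psi(S)\le D(S)+2\int_0^\infty e^{t^2/4}\varphi(N+t)\,dt\le\eta^2+\sqrt2\,\eta .$$
As $\psi$ is convex and $\mathbb EY=0$, Jensen's inequality gives $\mathbb E\psi(X)\le\mathbb E\psi(S)$. Also $1+x^2\le5\psi(x)$ for $|x|>2N$. This proves (4), and the same bound holds for $Y$.

Define $Y'$ in the same way as $X'$, independently of $X'$. The law of $X'+Y'$ is supported on $[-4N,4N]$. By (4) and (F1), it is within $C\eta$ of $\gamma$ in total variation. So for $|z|\le T:=N/10$ and $N$ large,
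$$
\begin{aligned}
\big|\mathbb Ee^{zX'}\,\mathbb Ee^{zY'}-e^{z^2/2}\big|
&\le C\eta\, e^{4NT}+\mathbb E\,e^{T|Z|}\mathbf 1_{\{|Z|>4N\}}\\
&\le Ce^{-N^2/10}<e^{-N^2/200}\le|e^{z^2/2}|.
\end{aligned}
$$
Thus $\mathbb Ee^{zX'}$ has no zeros in this disc, and it has a holomorphic logarithm
$$g(z)=mz+vz^2/2+\sum_{k\ge3}g_kz^k .$$
Since $|X'|\le2N$, we have $\operatorname{Re}g\le 2NT=20T^2$ on the disc. By (F4), $|g_k|\le40T^{2-k}$. Summing over $k\ge3$ for $|z|\le T/2$ gives (5). ∎

**Lemma 4 (from the Laplace transform to Fisher information).** *Let $W=V+aZ$ have mean $0$ and variance $1$, where $V$ is bounded and $0<a\le1$. Let $R\ge a^{-2}$, and suppose that for complex $|z|\le R$,*
$$\mathbb Ee^{zW}=e^{z^2/2+h(z)},\qquad |h(z)|\le|z|^3/R.$$
*Then $J(W)\le C/R^2$.*

*Proof.* By (F3), $J(W)\le a^{-2}\le R$. So we may assume that $R$ exceeds a large absolute constant. Let $p$ be the density of $W$, and put
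$$f=p/\varphi,\qquad H(z)=e^{-z^2/2}\,\mathbb Ee^{zW}\quad(z\in\mathbb C).$$

*Step 1: a formula for $f$ and $f'$.* For real $t$, the function $e^{tx}p(x)$ is a Schwartz function of $x$. Fourier inversion gives
$$e^{tx}p(x)=\frac1{2\pi}\int e^{-ixy}\,\mathbb Ee^{(t+iy)W}\,dy .$$
Take this identity and its derivative in $x$, and then set $t=x$ in both. The results are
$$f(x)=\int H(x+iy)\varphi(y)\,dy,\qquad f'(x)=-i\int yH(x+iy)\varphi(y)\,dy .$$
Since $\int\varphi(y)\,dy=1$ and $\int y\varphi(y)\,dy=0$,
$$|f(x)-1|+|f'(x)|\le\int(1+|y|)\,|H(x+iy)-1|\,\varphi(y)\,dy.\tag{6}$$

*Step 2: a pointwise bound.* Let $|x|\le R^{1/3}$. For $|y|\le R/16$,
$$|h(x+iy)|\le4(|x|^3+|y|^3)/R\le4+y^2/4 .$$
Using $|e^h-1|\le|h|e^{|h|}$, we get
$$|H(x+iy)-1|\le C(|x|^3+|y|^3)\,e^{y^2/4}/R .$$
So these $y$ contribute at most $C(1+|x|^3)/R$ to (6).

For the other $y$ we use the Gaussian summand of $W$, which gives $|\mathbb Ee^{(x+iy)W}|\le e^{-a^2y^2/2}\,\mathbb Ee^{xW}$. Equivalently,
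$$|H(x+iy)|\,\varphi(y)\le H(x)\,\varphi(ay).$$
Here $H(x)\le e$, $\varphi(y)\le\varphi(ay)$ and $a^2\ge1/R$. So these $y$ contribute at most
$$C\int_{|y|>R/16}(1+|y|)\,e^{-y^2/(2R)}\,dy\le CRe^{-R/512}\le C/R .$$
Therefore, with an absolute constant $C_1\ge1$,
$$|f(x)-1|+|f'(x)|\le C_1(1+|x|^3)/R\qquad(|x|\le R^{1/3}).\tag{7}$$

*Step 3: integration.* Put $r=(R/(4C_1))^{1/3}$. By (7), $f\ge1/2$ on $[-r,r]$. Since $\rho(x)+x=f'(x)/f(x)$, (F3) gives
$$J(W)=\int_{-r}^r\frac{(f')^2}{f}\,d\gamma+\mathbb E\,(\rho(W)+W)^2\mathbf 1_{\{|W|>r\}} .$$
The first term is at most $C/R^2$ by (7).

For the second term, the hypothesis at $z=\pm1$ gives $\mathbb Ee^{|W|}\le C$. Hence $\mathbb EW^4\le C$ and $\mathbb P(|W|>r)\le Ce^{-r}$. By (F3), $\mathbb E\rho(W)^4\le3R^2$. The Cauchy–Schwarz inequality now bounds the second term by $CRe^{-r/2}\le C/R^2$. ∎

The formula for $f$ in Step 1 is the classical inversion of the Gauss–Weierstrass transform, familiar from the identity $\mathrm{He}_k(x)=\mathbb E(x+iZ)^k$ for Hermite polynomials. Entropy duality, which we used to prove (4), is also used to control quadratic tails in [2].

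## 3. Proofs of the main results

**Proof of Theorem 1.** We may assume that $X$ and $Y$ are centered. Note that $\sigma\le s\le\sqrt2$.

*Part (b).* If $C_0$ is large enough, then $s\sigma^2N\ge C_0$ implies that $N\ge\sigma^{-2}$ and that $N$ is as large as we need. Take $X',m,v,\eta$ from Lemma 3, and put $b=\sqrt{v+\sigma^2}$.

Conditioning on $|X|\le2N$ does not increase the second moment, so $m^2+v\le1$. By (4),
$$\operatorname{Var}X\le\mathbb E(X-m)^2\le v+C\eta .$$
Since $C\eta\le1/N\le\sigma^2\le b^2$, it follows that
$$s^2\le b^2+C\eta\le2b^2.\tag{8}$$

We apply Lemma 4 with
$$W=\frac{X'-m+\sigma Z}{b},\qquad a=\frac\sigma b,\qquad R=\frac{b^3N}{800}.$$
Its hypothesis on the Laplace transform is (5) at the point $z/b$. This point is in the permitted range because $b^2\le2$ gives $R/b\le N/20$. Also $a^2R=b\sigma^2N/800\ge1$, by (8) and the choice of $C_0$. Hence
$$J(X'_\sigma)=J(W)\le\frac{C}{b^6N^2}\le\frac{C}{s^6N^2}.$$

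It remains to undo the truncation. The law of $X_\sigma$ is a mixture of the law of $X'_\sigma$ and, with weight at most $C\eta$, another law with a Gaussian summand $\sigma Z$. By (F3), both laws have Fisher information at most $\sigma^{-2}$, and convexity gives
$$I(X_\sigma)\le I(X'_\sigma)+C\eta\sigma^{-2}.$$
Multiplying by $s^2$ and using (8), we get
$$J(X_\sigma)\le J(X'_\sigma)+C\eta\sigma^{-2}.$$
Finally, $\eta\sigma^{-2}\le Ne^{-N^2/2}\le C/(s^6N^2)$. This proves (b).

*Part (a).* If $s\sigma^2N\ge C_0$, use (b) and $s\ge\sigma$. Otherwise (F3) gives
$$J(X_\sigma)\le s^2/\sigma^2\le C_0^2/(\sigma^6N^2).\qquad∎$$

**Proof of Corollary 2.** Put $\varepsilon=D(X_\sigma+Y_\sigma)$ and $\tau=\sqrt{1+2\sigma^2}\le\sqrt3$. If $0<\varepsilon<1$, apply Theorem 1(a) to the pair $X/\tau$, $(Y+\sqrt2\sigma Z)/\tau$, with noise level $\sigma/\tau$ and $N^2=\log(1/\varepsilon)$. By affine invariance, $J(X_\sigma)\le C/(\sigma^6\log(1/\varepsilon))$. That is,
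$$\varepsilon\ge e^{-C\sigma^{-6}/J(X_\sigma)} .$$
This inequality is trivial if $\varepsilon\ge1$. If $\varepsilon=0$, it follows by letting $N\to\infty$.

By (F3), $\sigma^6J(X_\sigma)\le\sigma^4\operatorname{Var}X\le1$. Therefore
$$e^{-(C+1)\sigma^{-6}/J(X_\sigma)}\le\varepsilon/e\le\varepsilon/2 .$$
Adding the same inequality for $Y$ gives (3). By (F2), this also proves (1) and (2). ∎

**The variance-dependent refinements.** Use Theorem 1(b) in the same argument. If its condition fails, then $N^2\le C\sigma^{-6}$, that is, $\varepsilon\ge e^{-C\sigma^{-6}}$. So in all cases
$$D(X_\sigma+Y_\sigma)\ge\tfrac12e^{-C\sigma^{-6}}\sum_{U\in\{X_\sigma,Y_\sigma\}}\exp\Big(-\frac{C}{\operatorname{Var}(U)^3J(U)}\Big).\tag{9}$$
The refinements in [3] are (1) and (2) with $\sigma^{-6}$ replaced, inside the parentheses, by $\operatorname{Var}(X_\sigma)^{-3}$ and $\operatorname{Var}(Y_\sigma)^{-3}$ respectively. For $\sigma\le1/2$ they follow from (9). For $\sigma>1/2$ they follow from (3), since both variances are then at most $8\sigma^2$.

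## 4. Sharpness

This section is not needed for the results above. It gives a short proof of the remaining theorem of [3] (Theorem 1.3 there), with a constant that does not depend on $\sigma$. The example rests on Kemp's observation [5] that the discrete normal law is the law of a difference of two Heine variables.

**Proposition 5.** *For each $T\ge1$ there are i.i.d. variables $X,Y$ with mean $0$ and variance $1$ such that, for every $0<\sigma\le1$,*
$$D(X_\sigma-Y_\sigma)\le J(X_\sigma-Y_\sigma)\le e^{-c/D(X_\sigma)}\le e^{-c/J(X_\sigma)},$$
*and $0<J(X_\sigma)\to0$ as $T\to\infty$.*

*Proof.* Replacing $T$ by $\max(T,T_0)$, we may assume that $T$ exceeds a large absolute constant. Let $q=e^{-1/(2T^2)}$. Let $B$ be the sum of independent Bernoulli variables with means
$$p_j=\frac{q^{2j-1}}{1+q^{2j-1}}<\frac12\qquad(j\ge1).$$
Then $\sum p_j\le q/(1-q^2)\le T^2$. For $1\le t\le\sqrt3$ put
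$$U_t=(B-\mathbb EB)/T+tZ,$$
so that $\operatorname{Var}U_t\le1+t^2\le4$. In this proof, $B'$ and $U_t'$ denote independent copies of $B$ and $U_t$.

*The summand.* Taylor expansion of each Bernoulli factor gives
$$\mathbb Ee^{iU_t}=\exp\Big(-\tfrac12\operatorname{Var}U_t-\frac{i\kappa}{6T^3}+O\big(T^{-4}\textstyle\sum p_j\big)\Big),\qquad\kappa=\sum_jp_j(1-p_j)(1-2p_j).$$
All terms of $\kappa$ are positive, and those with $T^2\le j-\frac12\le2T^2$ are at least $c$. Thus $cT^2\le\kappa\le T^2$, and so $|\mathbb E\sin U_t|\ge c/T$. The sine has mean zero under every centered normal law, so (F1) gives
$$D(U_t)\ge c/T^2.\tag{10}$$

*The difference.* Jacobi's triple product identity
$$\prod_{j\ge1}(1-q^{2j})(1+q^{2j-1}w)(1+q^{2j-1}w^{-1})=\sum_{n\in\mathbb Z}q^{n^2}w^n$$
shows that $\mathbb P(B-B'=n)$ is proportional to $q^{n^2}$. Put $\beta=1+2t^2$ and $\omega^2=2t^2/\beta\ge2/3$. Completing the square and applying Poisson summation, we find that $S=U_t-U_t'$ has density proportional to
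$$e^{-x^2/(2\beta)}\sum_{n\in\mathbb Z}e^{-(n/T-x/\beta)^2/(2\omega^2)}\ \propto\ e^{-x^2/(2\beta)}\,\theta(x),$$
where
$$\theta(x)=\sum_{k\in\mathbb Z}e^{-2\pi^2\omega^2T^2k^2}e^{2\pi ikTx/\beta}.$$
The term $k=0$ equals $1$ and dominates the rest. For large $T$, the score of $S$ therefore satisfies $|\rho(x)+x/\beta|=|\theta'(x)/\theta(x)|\le e^{-T^2}$. By (F3),
$$J(S)\le8e^{-2T^2}\le e^{-T^2}.\tag{11}$$

Now let $X,Y$ be independent copies of $U_1/\sqrt{\operatorname{Var}U_1}$. In law, $(X_\sigma,Y_\sigma)$ is a multiple of $(U_t,U_t')$ with $t^2=1+\sigma^2\operatorname{Var}U_1\in[1,3]$. The stated inequalities and $J(X_\sigma)>0$ follow from (10), (11) and (F2). Corollary 2, applied to $X/\sqrt2$ and $-Y/\sqrt2$ with noise level $\sigma/\sqrt2$, gives $J(X_\sigma)\le C/(\sigma^6T^2)\to0$. ∎
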